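\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{#1}}

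\begin{document}

\title[Sharp weak flocking under confinement]{Sharp weak flocking rates and the critical communication exponent for the kinetic Cucker--Smale equation with confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic Cucker--Smale equation in $\bbr^d$ with a possibly nonconvex confining interaction potential and a communication weight that decays like $r^{-\beta}$. Ha and Wang proved weak flocking for $\beta\le2$ under polynomial or exponential moment conditions. We show that every finite-energy solution flocks if $\beta\le2$ or $d=1$, at a rate given by an explicit tail integral of the initial datum. For $d=1$ the estimate is two-sided for every datum and every $\beta>0$, which settles the one-dimensional problem left open by Ha and Wang. For $d\ge2$ we prove matching lower bounds for large classes of densities. When $\beta>2$, the upper bound persists if the moments of orders $2$ and $\beta$ are small, but flocking can fail otherwise. For every $d\ge3$, $\beta>2$ and $p\in[2,\beta)$, we construct an admissible potential and a compactly supported datum, with arbitrarily small moment of order $p$, whose fluctuation energy stays bounded away from zero. In this solution the energy is passed on to ever lighter and more distant particles.
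\end{abstract}

\subjclass[2020]{35Q83, 35B40, 92D50}
\keywords{Energy cascade, hypocoercivity, kinetic Cucker--Smale equation, noncompact support, nonconvex confinement, weak flocking}
\maketitle

\section{Introduction}\label{sec:1}

The Cucker--Smale model \cite{CS} describes agents that reach a common velocity by averaging the velocities of the others, with weights that decrease with distance. If the agents also attract each other through an even potential $W$, then their positions and velocities obey
\begin{equation}\label{A-1}
\dot x_k=v_k,\qquad
\dot v_k=\kappa\sum_jm_j\phi(|x_k-x_j|)(v_j-v_k)-\sum_jm_j\nabla W(x_k-x_j).
\end{equation}
Here $\kappa>0$ is the coupling strength, $\phi$ is the communication weight, and the masses $m_j>0$ add up to one. Large ensembles are described by the kinetic Cucker--Smale (KCS) equation \cite{HT,HL,CCR} for a probability measure $\mu_t$ in $z=(x,v)\in\bbr^{2d}$, with spatial marginal $\rho_t$:
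\begin{equation}\label{A-2}
\begin{cases}
\partial_t\mu_t+v\cdot\nabla_x\mu_t+\nabla_v\cdot\bigl[(\cA[\mu_t]-\nabla W*\rho_t)\mu_t\bigr]=0,\\[4pt]
\displaystyle \cA[\mu_t](x,v):=\kappa\int\phi(|x-x_*|)(v_*-v)\dd\mu_t(z_*).
\end{cases}
\end{equation}
We use the structural conditions of Ha and Wang \cite{HW}. The even potential $W\in C^2(\bbr^d)$ satisfies
\begin{equation}\label{A-3}
\underline c_W|x|^2\le W(x)\le\bar c_W|x|^2,\qquad x\cdot\nabla W(x)\ge\nu_WW(x),\qquad \|D^2W\|_{L^\infty}\le L_W,
\end{equation}
and the weight $\phi\in C_b^1(\bbr_+)$ satisfies
\begin{equation}\label{A-4}
\underline c_\phi(1+r^2)^{-\beta/2}\le\phi(r)\le\bar c_\phi(1+r^2)^{-\beta/2}.
\end{equation}
All constants here, including $\beta$, are positive. Convexity of $W$ is not assumed.

\begin{definition}\label{D1.1}
A curve $\mu\in C([0,\infty);\cP_2(\bbr^{2d}))$ is a Lagrangian solution to \eqref{A-2} if $\mu_t=(Z_t)_\#\mu_0$, where $Z_t=(X_t,V_t)$ is the flow of
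\begin{equation}\label{A-5}
\dot X=V,\qquad \dot V=\cA[\mu_t](X,V)-(\nabla W*\rho_t)(X).
\end{equation}
The solution exhibits weak flocking if
\[
\cF(t):=\iint|z-z_*|^2\dd\mu_t(z)\dd\mu_t(z_*)\longrightarrow0\qquad\text{as }t\to\infty.
\]
\end{definition}

For $\beta\le2$, Ha and Wang \cite{HW} proved that $\cF(t)\lesssim(1+t)^{-2(q-1)/\beta}$ if $\mu_0$ has a finite moment of order $2q>2$, and that $\cF$ decays exponentially if $\mu_0$ has Gaussian tails. They showed by an atomic example that the algebraic exponent is optimal for $d\ge2$, and they left the optimal rate for $d=1$ open. Their work leads to three questions.
\begin{itemize}
\item (Q1): Is finite energy enough for weak flocking, and how does the rate depend on a general initial tail?
\item (Q2): What is the optimal rate in one dimension?
\item (Q3): Is the restriction $\beta\le2$ necessary?
\end{itemize}

Our answers are expressed through the time that a particle at distance $r$ from the center in phase space needs to lose its energy. We call it the \emph{lifetime} and define it by
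\begin{equation}\label{A-6}
\tau(r):=
\begin{cases}
r^\beta,& d\ge2\ \text{ or }\ \beta<1,\\
r/\log(e+r),& d=1,\ \beta=1,\\
r,& d=1,\ \beta>1.
\end{cases}
\end{equation}
The initial energy of the particles whose lifetime exceeds $t$ is measured by
\begin{equation}\label{A-7}
\cT(t):=\int_{\{\tau(|z|)>t\}}|z|^2\dd\mu_0(z).
\end{equation}

First, if $d=1$ or $\beta\le2$, we prove for every centered datum of finite energy that
\[
\cF(t)\le C\bigl(e^{-ct}+\cT(ct)\bigr).
\]
This answers (Q1). The same bound holds for $\beta>2$ under a smallness condition (Theorem \ref{T3.2}). Second, for $d=1$ the reverse inequality holds with other constants, again for every datum (Theorem \ref{T3.3}). This answers (Q2): the optimal exponent is $2(q-1)/\min\{\beta,1\}$, with a logarithmic gain at $\beta=1$. Third, for $d\ge3$ and every $\beta>2$, weak flocking can fail even for compactly supported data (Theorem \ref{T3.4}). Thus, for $d\ne2$,
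\begin{center}
\emph{weak flocking holds for all admissible potentials and all finite-energy data\\ if and only if $d=1$ or $\beta\le2$.}
\end{center}
We do not decide (Q3) for large data in dimension two.

Section \ref{sec:2} contains the basic macroscopic and microscopic estimates. Section \ref{sec:3} states the results and compares them with earlier work. The upper bounds are proved in Section \ref{sec:4} and the lower bounds in Section \ref{sec:5}. The solution that does not flock is constructed in Section \ref{sec:6}, and Section \ref{sec:7} lists what remains open.

\medskip
\noindent\textbf{Notation.} We write $\jb z=(1+|z|^2)^{1/2}$. A measure is \emph{centered} if $\int z\dd\mu=0$; by Galilean invariance this is no restriction. The \emph{structural constants} are $d$, $\kappa$, $\beta$ and the constants in \eqref{A-3}--\eqref{A-4}. Unless stated otherwise, the positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the structural constants and on an upper bound for $\cF(0)$. Note that
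\begin{equation}\label{A-8}
c\le r\tau'(r)/\tau(r)\le C,\qquad r>0.
\end{equation}
Hence $r\asymp r'$ if and only if $\tau(r)\asymp\tau(r')$.

\section{Preliminaries}\label{sec:2}

Let $\mu$ be a Lagrangian solution with centered initial datum. The vector field in \eqref{A-5} is continuous, locally Lipschitz in $z$, and of linear growth, locally uniformly in time. Hence $|Z_t(z)|+|\dot Z_t(z)|\le C_T\jb z$ on $[0,T]$. This justifies all differentiations under the integral sign below.

\subsection{Conservation laws and energy estimate}
Following \cite{HW}, we set $\Phi(r):=\kappa\int_0^rs\phi(s)\dd s$ and
\begin{align*}
&\cE_K:=\int|v|^2\dd\mu_t,\qquad \cB:=\cE_K+\iint W(x-x_*)\dd\rho_t\dd\rho_t,\\
&\cC:=2\int x\cdot v\dd\mu_t+\iint\Phi(|x-x_*|)\dd\rho_t\dd\rho_t,\\
&\Lambda:=\kappa\iint\phi(|x-x_*|)|v-v_*|^2\dd\mu_t\dd\mu_t .
\end{align*}
The next lemma is taken from \cite[Section 2]{HW}. We include the short proof.

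\begin{lemma}\label{L2.1}
The measure $\mu_t$ is centered, $\cF=2\int|z|^2\dd\mu_t\asymp\cB$, and $|\cC|\le C\cB$. Moreover,
\[
\cB'=-\Lambda,\qquad \cC'\le(2+\nu_W)\cE_K-\nu_W\cB,\qquad \cB(0)e^{-2\kappa\bar c_\phi t}\le\cB(t)\le\cB(0).
\]
\end{lemma}
\begin{proof}
Both pair forces are antisymmetric under $z\leftrightarrow z_*$, so $\mu_t$ stays centered. The comparisons follow from \eqref{A-3} and $0\le\Phi(r)\le Cr^2$. Symmetrization gives $\cB'=-\Lambda$. In $\cC'$, the alignment term $-\kappa\iint\phi\,(x-x_*)\cdot(v-v_*)$ cancels the derivative of the $\Phi$-term. This leaves
\[
\cC'=2\cE_K-\iint(x-x_*)\cdot\nabla W(x-x_*)\dd\rho_t\dd\rho_t\le2\cE_K-\nu_W(\cB-\cE_K).
\]
Finally, $0\le\Lambda\le2\kappa\bar c_\phi\cB$.
\end{proof}

For $r\ge1$, we define the exterior energy $\fM_r(t):=\int_{\{|z|>r\}}|z|^2\dd\mu_t$.

\begin{lemma}[Localized Lyapunov functional]\label{L2.2}
There is $C_0>0$ such that, for every $r\ge1$, the functional $\cL_r:=C_0r^\beta\cB+\cC/\nu_W$ satisfies
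\[
\cL_r\asymp r^\beta\cB,\qquad \cL_r'\le-\cB+C\fM_r .
\]
\end{lemma}
\begin{proof}
If $|z|,|z_*|\le r$, then $\phi(|x-x_*|)\ge cr^{-\beta}$. Since $\mu_t$ is centered,
\[
2\cE_K=\iint|v-v_*|^2\dd\mu_t\dd\mu_t\le Cr^\beta\Lambda+2\int_{\{|z|>r\}}(|v|^2+\cE_K)\dd\mu_t\le Cr^\beta\Lambda+C\fM_r .
\]
We insert this into the bound for $\cC'$ and take $C_0$ large.
\end{proof}

\subsection{Microscopic mechanical energy}
Along a characteristic $Z=(X,V)$, we set
\[
F:=(\nabla W*\rho_t)(X),\quad \varrho:=\kappa\int\phi(|X-x_*|)\dd\rho_t(x_*),\quad h:=1+\tfrac12|V|^2+(W*\rho_t)(X).
\]
Estimates of the following kind go back to \cite{ST20,ST21,HW}.

\begin{lemma}\label{L2.3}
We have $h\asymp\jb Z^2$, $\ \varrho\ge c\jb X^{-\beta}$, $\ |F-\nabla W(X)|\le C$, $\ X\cdot F\ge c|X|^2-C$, and
\begin{gather}
\ddt(W*\rho_t)(X)=F\cdot V+O(\cB),\label{B-1}\\
-3\varrho h-C\cB\le\dot h\le-\tfrac12\varrho|V|^2+C\cB.\label{B-2}
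\end{gather}
In particular,
\begin{equation}\label{B-3}
\jb{Z_t(z)}^2\le C\jb z^2+C\int_0^t\cB(s)\dd s .
\end{equation}
\end{lemma}
\begin{proof}
The first four claims follow from \eqref{A-3}, \eqref{A-4} and the bound $\int|x|^2\dd\rho_t\le C$, which places half of the mass in a fixed ball. Since the mean velocity vanishes, the error in \eqref{B-1} equals
\[
-\int\bigl[\nabla W(X-x_*)-\nabla W(X)\bigr]\cdot v_*\dd\mu_t(z_*).
\]
Its modulus is at most $L_W\int|x_*||v_*|\dd\mu_t\le C\cB$. Therefore $\dot h=V\cdot\cA+O(\cB)$. By the Cauchy--Schwarz inequality, $|\cA+\varrho V|^2\le C\varrho\cB$. Hence $|V\cdot\cA+\varrho|V|^2|\le\frac12\varrho|V|^2+C\cB$, and \eqref{B-2} follows.
\end{proof}

On the line, the alignment force is a total time derivative. This fact underlies the first-order reformulation in \cite{HKPZ}, and it was combined with convex potentials in \cite{CCKT}. For $d=1$, we set
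\begin{gather*}
\Gamma(x):=\kappa\int_0^x\phi(|u|)\dd u,\qquad \gamma:=(\Gamma*\rho_t)(X),\\
\widetilde V:=V+\gamma,\qquad \tilde h:=1+\tfrac12\widetilde V^2+(W*\rho_t)(X).
\end{gather*}

\begin{lemma}\label{L2.4}
Let $d=1$. Then $\ddt\widetilde V=-F$, $\ |\gamma|\le C\jb X$, $\ \tilde h\asymp\jb Z^2$, and
\begin{equation}\label{B-4}
-C\frac{X^2}{\tau(\jb X)}-C\le\ddt\tilde h\le-c\frac{X^2}{\tau(\jb X)}+C .
\end{equation}
\end{lemma}
\begin{proof}
Differentiation gives $\dot\gamma=-\cA$, which is the first claim. The next two hold because $\Gamma$ is Lipschitz. By \eqref{B-1},
\[
\ddt\tilde h=-F\gamma+O(1).
\]
By \eqref{A-4} and \eqref{A-6}, $X\Gamma(X)\asymp X^2/\tau(\jb X)$. For $|X|\ge1$, we split the convolution at $|x_*|=|X|/2$ to obtain
\[
|\gamma-\Gamma(X)|\le C\jb X^{-\beta}\int|x_*|\dd\rho_t+\frac C{|X|}\int|x_*|^2\dd\rho_t .
\]
The right-hand side tends to zero as $|X|\to\infty$, uniformly in $t$, while $|\Gamma(X)|\ge c$. Thus, for $|X|$ beyond a fixed constant, we have $\gamma/\Gamma(X)\asymp1$ and $F/X\asymp1$. In that range $F\gamma\asymp X^2/\tau(\jb X)$. For the remaining values of $X$, the product $F\gamma$ is bounded.
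\end{proof}

\section{Description of main results}\label{sec:3}

\subsection{A framework for weak flocking}
The framework $(\cH)$ consists of three conditions.
\begin{itemize}
\item $(\cH1)$ (Potential): $W\in C^2(\bbr^d)$ is even and satisfies \eqref{A-3}.
\item $(\cH2)$ (Communication): $\kappa>0$, and $\phi\in C_b^1(\bbr_+)$ satisfies \eqref{A-4} with $\beta>0$.
\item $(\cH3)$ (Initial datum): $\mu_0\in\cP_2(\bbr^{2d})$ is centered.
\end{itemize}
The condition $\kappa>1/\underline c_\phi$ of \cite{HW} is omitted. It can always be arranged by rescaling time, which replaces $(\kappa,W)$ by $(a\kappa,a^2W)$ for some $a>0$.

\subsection{Previous results}
In the present notation, the results of Ha and Wang include the following.

\begin{theorem}[{\cite[Theorems 3.2--3.4]{HW}}]\label{T3.1}
Suppose that $(\cH)$ holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A Lagrangian solution exists, and it is unique if $\mu_0$ has compact support. If centered data $\mu_0^N$ are supported in a fixed ball and converge weakly to $\mu_0$, then $\mu^N_t\to\mu_t$ in the $1$-Wasserstein distance for every $t$.
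\item Let $\beta\le2$ and let $\mu_0$ have a bounded density. If $\int|z|^{2q}\dd\mu_0<\infty$ with $q>1$, then $\cF(t)=O(t^{-2(q-1)/\beta})$. If $\int e^{a|z|^2}\dd\mu_0<\infty$ with $a>0$, then $\cF$ decays exponentially.
\item Let $d\ge2$, $\beta\le2$, $q>1$ and $\phi(r)=(1+r^2)^{-\beta/2}$. For one particular potential, there is an atomic solution with finite moment of order $2q$ such that $t^{2(q-1)/\beta+\delta}\cF(t)$ is unbounded for every $\delta>0$.
\end{enumerate}
\end{theorem}
We use only part (i). For compactly supported data, that part is classical; see \cite{CCR}.

\subsection{Main results}
Recall the definitions \eqref{A-6} and \eqref{A-7} of $\tau$ and $\cT$.

\begin{theorem}[Upper bound]\label{T3.2}
There is $\varepsilon_0>0$, depending only on the structural constants, with the following property. Suppose that $(\cH)$ and one of the following conditions hold:
\begin{enumerate}[label=\textnormal{(\alph*)}]
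\item $d=1$;
\item $d\ge2$ and $\beta\le2$;
\item $d\ge2$, $\beta>2$ and $\int(|z|^2+|z|^\beta)\dd\mu_0\le\varepsilon_0$.
\end{enumerate}
Then every Lagrangian solution exhibits weak flocking, and
\begin{equation}\label{C-1}
\cF(t)\le C\bigl(e^{-ct}+\cT(ct)\bigr),\qquad t\ge0.
\end{equation}
In case \textnormal{(b)} with $\beta=2$, the constants may also depend on the solution.
\end{theorem}

\begin{theorem}[Lower bounds]\label{T3.3}
Under the assumptions of Theorem \ref{T3.2}, the following assertions hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $d=1$, then
\[
\cF(t)\ge c\bigl(\cF(0)e^{-Ct}+\cT(Ct)\bigr),\qquad t\ge0.
\]
\item If $d\ge2$, $\beta<d$, and $\mu_0\ge g(|z|)\dd z$ with $g\ge0$ nonincreasing, then
\[
\cF(t)\ge c\int_{\{|z|^\beta>Ct\}}|z|^2g(|z|)\dd z,\qquad t\ge1.
\]
\item If $d\ge2$ and $W$ is radial, then
\[
\cF(t)\ge c\int_{\{|z|^\beta>Ct,\ 4|x\wedge v|\ge|z|^2\}}|z|^2\dd\mu_0,\qquad t\ge1.
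\]
\end{enumerate}
\end{theorem}

Let $\tau^{-1}$ be the inverse function of $\tau$. For large $t$, it is comparable to $t^{1/\beta}$, $t\log t$ and $t$, respectively, in the three cases of \eqref{A-6}.

\begin{corollary}\label{C3.1}
Under the assumptions of Theorem \ref{T3.2}, the following assertions hold as $t\to\infty$, with constants depending on the solution.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\int|z|^{2q}\dd\mu_0<\infty$ with $q\ge1$, then $\cF(t)=o\bigl(\tau^{-1}(t)^{-2(q-1)}\bigr)$.
\item If $\int e^{a\tau(|z|)}\dd\mu_0<\infty$ for some $a>0$, then $\cF$ decays exponentially. For $d=1$, this condition is also necessary.
\item Let $\mu_0$ have a density comparable to $\jb z^{-2d-2q}$ with $q>1$. If $d=1$, or $\beta<d$, or $W$ is radial, then $\cF(t)\asymp\tau^{-1}(t)^{-2(q-1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), we use $\cT(t)\le\tau^{-1}(t)^{-2(q-1)}\int_{\{\tau(|z|)>t\}}|z|^{2q}\dd\mu_0$. The condition in (ii) is equivalent to exponential decay of $\cT$. In (iii), $\cT(t)\asymp\tau^{-1}(t)^{-2(q-1)}$, and the integrals in Theorem \ref{T3.3} have the same order.
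\end{proof}

\begin{theorem}[Failure of weak flocking]\label{T3.4}
Let $d\ge3$, let $(\cH2)$ hold with $\beta>2$, and let $2\le p<\beta$ and $\varepsilon>0$. Then there are a potential $W\in C^\infty(\bbr^d)$, satisfying $(\cH1)$ with absolute constants, and a centered, compactly supported probability measure $\mu_0$ such that
\[
\int(|z|^2+|z|^p)\dd\mu_0\le\varepsilon\qquad\text{and}\qquad\inf_{t\ge0}\cF(t)>0 .
\]
\end{theorem}

\subsection{Comments on previous and main results}
\begin{enumerate}
\item Theorem \ref{T3.2} contains both estimates of Theorem \ref{T3.1}(ii). It needs no moment beyond the second, and it improves $O(\cdot)$ to $o(\cdot)$. For exponential decay and $\beta\le2$, it replaces the weight $e^{a|z|^2}$ by $e^{a\tau(|z|)}$. The lower bounds hold at all large times and apply to smooth positive densities.

\item For $d=1$, the exponent in \cite{HW} is optimal when $\beta<1$. When $\beta\ge1$, the decay is faster, as was suggested in \cite[Section 3.4]{HW}. For compactly supported solutions of the one-dimensional Euler-alignment system with a uniformly convex potential, exponential decay without any tail condition on $\phi$ was proved in \cite{CCKT}.

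\item The exponent $2$ first appeared in the sufficient condition $\int^\infty r\phi(r)\dd r=\infty$ of Shu and Tadmor \cite{ST20}, for quadratic potentials and compact support. Theorem \ref{T3.4} shows that, in the class \eqref{A-3} and for $d\ge3$, no moment condition can compensate for $\beta>2$. Since the constants of $W$ are absolute, it also shows that the moment of order $\beta$ in condition (c) cannot be replaced by a lower one.

\item Several tools in the upper bound are known. The particle energy is from \cite{ST20,ST21}. The functional $\cC$ is used in \cite{HW}, where it is credited to Li and Chen. Localization to an effective region and the descent of high-energy characteristics are from \cite{HW25,HW}. The descent is used in \cite{HW} only for Gaussian tails; we carry it out for all data with a single Lyapunov function. For the model without a potential, Markou \cite{Ma} recently obtained tail-dependent rates by bounding individual characteristics.

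\item Theorem \ref{T3.4} is inspired by the energy cascades of \cite{CKSTT,Tao}, and by the use of hyperbolic orbits with prescribed itineraries to produce energy growth in \cite{GT}. No result from these papers is used.
\end{enumerate}

\section{Emergence of weak flocking}\label{sec:4}

In this section we prove Theorem \ref{T3.2}.

\subsection{High-energy descent along characteristics}
We attach to each characteristic a quantity that measures its remaining lifetime.

\begin{proposition}\label{P4.1}
There are constants $\theta_*,c_1,C_1>0$ and, along each characteristic, a $C^1$ function $\theta(t)\asymp\tau(\jb{Z_t})$ such that, whenever $\theta\ge\theta_*$,
\[
\dot\theta\le
\begin{cases}
-c_1,& d=1\ \text{ or }\ \beta<2,\\
-c_1+C_1\cB(t)\,\theta^{1-2/\beta},& d\ge2\ \text{ and }\ \beta\ge2.
\end{cases}
\]
\end{proposition}
\begin{proof}
We set
\[
(H,P,Q,b):=
\begin{cases}
(h,\ X\cdot V,\ |V|^2,\ \cB),& d\ge2,\\
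(\tilde h,\ -X\widetilde V,\ X^2,\ 1),& d=1.
\end{cases}
\]
In both cases $1\le H\asymp\jb Z^2$ and $|P|\le CH$. We claim that
\begin{equation}\label{D-1}
\dot H\le-\frac{cQ}{\tau(\sqrt H)}+Cb,\qquad \dot P\le CQ-cH+C .
\end{equation}
The first inequality follows from \eqref{B-2} or \eqref{B-4}. For $d\ge2$, the second follows from
\[
\dot P=|V|^2+X\cdot\cA-X\cdot F\le|V|^2+C|X|(1+|V|)-c|X|^2+C .
\]
For $d=1$, it follows from $\dot P=-\widetilde V^2+\gamma\widetilde V+XF\le-\frac12\widetilde V^2+C\jb X^2$.

For small $\delta>0$, we define $\widehat H:=H+\delta P/\tau(\sqrt H)$, so that $\widehat H\asymp H$. By \eqref{A-8},
\[
\ddt\widehat H=(1+O(\delta))\dot H+\frac{\delta\dot P}{\tau(\sqrt H)} .
\]
We fix $\delta$ so small that the $Q$-terms coming from \eqref{D-1} have a nonpositive sum. For large $H$, we then have
\[
\ddt\widehat H\le-\frac{c\widehat H}{\tau(\widehat H^{1/2})}+Cb .
\]
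Let $\theta:=\tau(\widehat H^{1/2})$. By \eqref{A-8} again, $\dot\theta\le-c+Cb\,\theta/\widehat H$ for large $\theta$. If $d=1$ or $\beta<2$, then $\theta/\widehat H\to0$ as $\theta\to\infty$, and the last term is absorbed. Otherwise $\theta/\widehat H=\theta^{1-2/\beta}$.
\end{proof}

We enlarge $\theta_*$ so that $\theta(0)\le\theta_*$ whenever $|z|\le1$. We then fix $r_*\ge1$ such that $\theta\le\theta_*$ implies $|Z|\le r_*$.

\begin{proposition}\label{P4.2}
Under the assumptions of Theorem \ref{T3.2}, there are $T_*\ge0$ and $C_*>0$ such that, for every $z$,
\begin{equation}\label{D-2}
\begin{aligned}
&|Z_t(z)|\le C_*\jb z&&\text{for }t\ge0,\\
&|Z_t(z)|\le r_*&&\text{for }t\ge T_*+C_*\tau(\jb z).
\end{aligned}
\end{equation}
In case \textnormal{(c)}, we also have $\cB(t)\le C(1+t)^{-(1-2/\beta)}$.
\end{proposition}
\begin{proof}
\step{Case 1} ($d=1$ or $\beta<2$): Proposition \ref{P4.1} gives $\theta(t)\le\max\{\theta_*,\theta(0)-c_1t\}$. This is \eqref{D-2} with $T_*=0$.

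\step{Case 2} ($d\ge2$, $\beta=2$): We first show that $\cB(t)\to0$. Let $T\ge1$ and $t\le2T$. By \eqref{B-3}, $|Z_t(z)|^2\le C(|z|^2+T)$. Thus, if $A$ is a large constant and $r^2=AT$, then
\[
\fM_r(t)\le C\int_{\{|z|^2>T\}}|z|^2\dd\mu_0 .
\]
We integrate Lemma \ref{L2.2} over $[T,2T]$, use the monotonicity of $\cB$, and divide by $T$:
\[
\cB(2T)\le C_0A\bigl(\cB(T)-\cB(2T)\bigr)+\frac CT+C\int_{\{|z|^2>T\}}|z|^2\dd\mu_0 .
\]
The right-hand side tends to zero, because $\cB$ has a limit. Hence $C_1\cB\le c_1/2$ after some time $T_*$. We use \eqref{B-3} on $[0,T_*]$ and argue as in Case 1 afterwards.

\step{Case 3} ($d\ge2$, $\beta>2$): We take $\varepsilon_0\le1$, so that all constants are structural, and put $\alpha:=1-2/\beta\in(0,1)$. Suppose that
\begin{equation}\label{D-3}
\cB(t)\le\varepsilon_1(1+t)^{-\alpha}\qquad\text{on }[0,T],
\end{equation}
where $\varepsilon_1$ is a small structural constant. If $C_1\varepsilon_1\theta_*^\alpha<c_1$, then a characteristic cannot leave $\{\theta\le\theta_*\}$ before time $T$.

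Now let $\theta_0:=\theta(0)>\theta_*$. As long as $\theta_*\le\theta\le2\theta_0$ and $t\le T$, Young's inequality gives
\[
\theta(t)\le\theta_0-c_1t+C\varepsilon_1\theta_0^\alpha t^{1-\alpha}\le\tfrac32\theta_0-\tfrac12c_1t ,
\]
provided $\varepsilon_1$ is small. Thus $\theta$ never reaches $2\theta_0$, and $\theta(t)\le\theta_*$ for $3\theta_0/c_1\le t\le T$. This proves \eqref{D-2} on $[0,T]$ with $T_*=0$.

Moreover, $|Z_t(z)|>r_*$ forces both $|z|>1$ and $|z|^\beta\ge c(1+t)$. Since $|z|^2=|z|^\beta|z|^{-\alpha\beta}$, we obtain $\fM_{r_*}(t)\le C\varepsilon_0(1+t)^{-\alpha}$. Lemma \ref{L2.2}, the bound $\cB(0)\le C\varepsilon_0$ and Gr\"onwall's inequality now yield
\[
\cB(t)\le C\varepsilon_0(1+t)^{-\alpha}\qquad\text{on }[0,T].
\]
For small $\varepsilon_0$, this improves \eqref{D-3} strictly. By continuity, \eqref{D-3} holds for all $T$.
\end{proof}

\subsection{Proof of Theorem \ref{T3.2}}
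Let $t\ge t_1:=2T_*+2C_*\tau(2)$. By \eqref{D-2}, $|Z_t(z)|>r_*$ implies $\jb z>2$ and $\tau(|z|)>ct$. Hence $\fM_{r_*}(t)\le C\cT(ct)$. Lemma \ref{L2.2} then gives
\[
\cL_{r_*}'\le-c\cL_{r_*}+C\cT(ct),\qquad t\ge t_1 .
\]
For $t\ge2t_1$, we integrate over $[t/2,t]$. Since $\cT$ is nonincreasing,
\[
\cL_{r_*}(t)\le e^{-ct/2}\cL_{r_*}(t/2)+C\cT(ct/2).
\]
As $\cF\asymp\cL_{r_*}$ is bounded, \eqref{C-1} follows for all $t\ge0$. Finally, $\cT(t)\to0$ because $\mu_0\in\cP_2$. \qed

\section{Optimality of the convergence rate}\label{sec:5}

In this section we prove Theorem \ref{T3.3}. In each case we exhibit particles that keep a fixed fraction of their energy up to time $t$.

\subsection{First assertion}
For $d=1$, the function $r^2/\tau(r)$ is increasing. Hence \eqref{B-4} gives $\ddt\tilde h\ge-C\tilde h/\tau(\tilde h^{1/2})$. By \eqref{A-8}, this implies $\ddt\tau(\tilde h^{1/2})\ge-C$. Let $t\ge1$ and $\tau(|z|)>At$, where $A$ is a large constant. Then $\tau(\tilde h^{1/2})$ keeps at least half of its initial value up to time $t$, and so $|Z_t(z)|\ge c|z|$. Thus $\cF(t)\ge c\cT(At)$ for $t\ge1$.

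By Lemma \ref{L2.1}, $\cF(t)\ge c\cF(0)e^{-Ct}$ for all $t$. Since $\cT\le\cF(0)$, this also covers $t\le1$. \qed

\subsection{Second assertion}
Under (b) or (c), Lemma \ref{L2.1} and Proposition \ref{P4.2} give $\int_0^t\cB\le Ct^{2/\beta}$ for $t\ge1$. Fix $t\ge1$ and let $R^\beta\ge At$, where $A$ is a large constant. By \eqref{B-3},
\begin{equation}\label{E-1}
\int_0^t\cB\le CA^{-2/\beta}R^2,\qquad |Z_s(z)|\le CR\quad\text{for }s\le t,\ |z|\le2R .
\end{equation}
Let $\Sigma_R:=\{R\le|z|\le2R\}$, and let $\cD(s,z)$ be the integral of $\varrho$ over $[0,s]$ along the characteristic from $z$. If $z\in\Sigma_R$ and $\cD(t,z)\le1$, then \eqref{B-2} gives $h(t)\ge e^{-3}h(0)-C\int_0^t\cB$. Hence $|Z_t(z)|\ge cR$.

The divergence of the field in \eqref{A-5} is $-d\varrho$. By Liouville's formula, the Jacobian of $Z_s$ is $e^{-d\cD(s,z)}$. A change of variables gives
\begin{align*}
\bigl|\{z\in\Sigma_R:\cD(t,z)>1\}\bigr|
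&\le\int_0^t\int_{\Sigma_R\cap\{\cD(s,\cdot)<1\}}\partial_s\cD(s,z)\dd z\dd s\\
&\le e^d\kappa\int_0^t\int_{\{|z'|\le CR\}}\int\phi(|x'-x_*|)\dd\rho_s(x_*)\dd z'\dd s\\
&\le CtR^{2d-\beta}.
\end{align*}
The last step uses $\beta<d$. For large $A$, this is at most $|\Sigma_R|/2$. Therefore
\[
\int_{\Sigma_R}|Z_t(z)|^2\dd\mu_0\ge cR^{2d+2}g(2R)\ge c\int_{\Sigma_{2R}}|z|^2g(|z|)\dd z .
\]
We sum over $R=2^j(At)^{1/\beta}$ with $j\ge0$. \qed

\subsection{Third assertion}
Let $R:=|z|$ satisfy $R^\beta\ge At$, so that \eqref{E-1} holds. Suppose that $J:=X\wedge V$ satisfies $|J(0)|\ge R^2/4$. Since $W$ is radial and $\rho_t$ is centered,
\[
X\wedge F=\int x_*\wedge\bigl[\nabla W(X-x_*)-\nabla W(X)\bigr]\dd\rho_t(x_*)=O(\cB).
\]
As long as $|J|\ge R^2/8$, we have $|X|\asymp R$. Splitting the alignment integral at $|x_*|=|X|/2$, we get $|\cA|\le C(R^{1-\beta}+\cB/R)$. Hence $|\dot J|\le C(R^{2-\beta}+\cB)$. The integral of this bound over $[0,t]$ is at most $C(A^{-1}+A^{-2/\beta})R^2$, which is less than $R^2/8$ for large $A$. Thus $|J(t)|\ge R^2/8$, and so $|Z_t(z)|\ge R/2$. \qed

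\section{Failure of weak flocking for $\beta>2$}\label{sec:6}

In this section we prove Theorem \ref{T3.4}. It suffices to take $d=3$. For $d>3$, we add $\frac12|x'|^2$ to the potential in the remaining variables $x'$ and keep the solution in $\{x'=0\}$. We write $x=(y,s)\in\mathbb C\times\bbr$ and call $s$ the height.

We first describe the idea. There is a heavy particle $0$ near the origin, and there are light particles $1,2,\dots$ with rapidly decreasing masses. At the beginning of stage $n$, all particles $k\ge n$ rotate together on a horizontal circle of radius about $R_n$. They climb to new heights, and particle $n$ stops one step below the others. At these heights, the potential couples particle $n$ resonantly to the particles $k>n$ and hands almost all of its energy to them. Since $\beta>2$, the transfer is over before alignment has any appreciable effect. The heights are unstable equilibria of the vertical motion. For this reason, the whole itinerary can be encoded in the initial vertical velocities.

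\subsection{Preparatory estimates}
Let $w:=10^{-3}$ and $\lambda:=(1+\sqrt5)/2$, so that $\lambda^2-\lambda=1$. We call the heights $\lambda^j$, $j\in\bbz$, \emph{rungs}. The next lemma provides a vertical potential that allows a particle either to rest on a rung or to climb to the next one. The polar angle of $y$ will serve as the clock.

\begin{lemma}\label{L6.1}
There are a smooth function $G(s,\vartheta)$ on $(0,\infty)\times\bbr$, $2\pi$-periodic in $\vartheta$, a time $t_0\in4\pi\mathbb N$, and a smooth nondecreasing function $S$ on $[0,t_0]$, equal to $1$ near $0$ and to $\lambda$ near $t_0$, such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $G(\lambda s,\vartheta)=\lambda^2G(s,\vartheta)$;
\item $G(s,\vartheta)=\frac12-\frac12(s-1)^2$ for $|s-1|\le5w$;
\item $|\ddot S(t)+\partial_sG(S(t)+e,t)+e|\le w/100$ for $t\in[0,t_0]$ and $|e|\le2w$.
\end{enumerate}
\end{lemma}
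\begin{proof}
Choose a smooth function $G_0(s)$ that satisfies (i) and equals $\frac12-\frac12(s-1)^2$ for $|s-1|\le\frac15$. Choose a smooth increasing function $S_0$ with $S_0(t)=1+e^t/10$ for $t\le-1$ and $S_0(t)=\lambda-e^{-t}/10$ for $t\ge1$. Set
\[
\Pi(s,t):=G_0(S_0(t))-\ddot S_0(t)(s-S_0(t))-\tfrac12(s-S_0(t))^2 .
\]
If $|t|\ge1$ and $|s-S_0(t)|\le6w$, then $\Pi(s,t)=G_0(s)$.

Let $\chi_0$ be a smooth cutoff that equals $1$ on $[-4w,4w]$ and is supported in $[-6w,6w]$. Then $G_1(s,t):=\chi_0(s-S_0(t))(\Pi(s,t)-G_0(s))$ is supported in $[1.03,\lambda-0.03]\times[-1,1]$. We define
\[
G(s,\vartheta):=G_0(s)+\sum_{j,k\in\bbz}\lambda^{2j}G_1(\lambda^{-j}s,\vartheta-2\pi k).
\]
Properties (i) and (ii) hold. For $|e|\le3w$, only the term $j=k=0$ can be nonzero near the point $(S_0(t)+e,t)$. Hence $G=\Pi$ there, and
\[
\ddot S_0(t)+\partial_sG(S_0(t)+e,t)+e=0\qquad\text{for all }t\in\bbr .
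\]
For large $t_0\in4\pi\mathbb N$, we modify $S_0(\cdot-t_0/2)$ near the ends of $[0,t_0]$ to obtain $S$, changing it and its second derivative by at most $w/200$. Since $t_0/2\in2\pi\bbz$, property (iii) follows.
\end{proof}

\noindent\textbf{Scales.} Put $\sigma:=(\beta-p)/(10\beta)\le1/10$, and let $R_1$ be large. We define
\begin{gather*}
R_n:=R_1^{(1+\sigma)^{n-1}}\quad(n\ge0),\qquad \eta_n:=R_n^{-\sigma/8},\qquad K_n:=\eta_n^{21},\qquad E:=R_1^{2-p-\sigma}\le1,\\
M_n:=ER_n^{-2},\qquad m_n:=M_n-M_{n+1}\quad(n\ge1),\qquad m_0:=1-M_1 .
\end{gather*}
For $n\ge1$, let $\ell_n$ be the rung in $[\eta_n^2R_n,\lambda\eta_n^2R_n)$, and put $\ell_0:=\ell_1/\lambda$. For $n\ge1$ and $\eta=\eta_n$, we have
\begin{equation}\label{F-1}
\begin{gathered}
R_{n+1}=\eta^{-8}R_n,\qquad R_{n-1}\le\eta^4R_n,\qquad \eta^{80}R_n\ge1,\qquad R_n^{p-\beta}=\eta^{80\beta},\\
M_{n+1}=\eta^{16}M_n,\qquad M_{n+2}\le\eta^{32}M_n,\qquad \eta^8R_n^{-p}\le M_n\le R_n^{-2}.
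\end{gathered}
\end{equation}
In this section, constants depend only on $\kappa$, $\beta$ and $\bar c_\phi$. We fix a small constant $\delta>0$, and then take $R_1$ so large that $\eta_1$ is sufficiently small and $2\sum_{n\ge1}\eta_n\le\delta$.

\medskip
\noindent\textbf{The potential.} Let $\chi$ be a smooth cutoff with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $\zeta\in C_c^\infty((0.9,1.1))$ equal $1$ on $[1-5w,1+5w]$. For $s>0$, $n\ge1$ and a constant $D\ge1$, we set
\begin{align*}
U_0(y,s)&:=\chi(2s)\,\chi\Bigl(\frac{|y|}{Ds}\Bigr)\Bigl(G(s,\arg y)-\frac{s^2}2\Bigr),\\
U_n(y,s)&:=\frac{K_n}2|y|^2\Bigl(1-\chi\Bigl(\frac{|y|}{20R_{n+1}}\Bigr)\Bigr)\Bigl(\zeta\Bigl(\frac s{\ell_n}\Bigr)-m_n\zeta\Bigl(\frac s{\lambda^2\ell_n}\Bigr)\Bigr).
\end{align*}
These functions vanish for small $s$, and we extend them evenly to $\bbr^3$. We define
\[
W(x):=\tfrac12|x|^2+\sum_{n\ge0}U_n(x).
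\]

\begin{lemma}\label{L6.2}
For a suitable absolute constant $D$ and large $R_1$, the potential $W$ is smooth and satisfies $(\cH1)$ with absolute constants. Moreover,
\begin{equation}\label{F-2}
|\nabla_yW(y,s)-y|\le C|s|,\qquad \sum_{n\ge1}|\nabla U_n(y,s)|\le C\eta_1|s| .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{L6.1}(i), with absolute constants independent of $D$,
\[
|U_0|+|x\cdot\nabla U_0|\le Cs^2,\qquad |\nabla U_0|\le C|s|,\qquad |D^2U_0|\le C .
\]
Also, $|s|\le|y|/D$ on the support of $U_0$. The functions $U_n$ with $n\ge1$ have disjoint supports. Since $K_nR_{n+1}^2\le\eta_n\ell_n^2$, they satisfy
\[
|U_n|+|x\cdot\nabla U_n|\le CK_n|y|^2,\qquad |\nabla U_n|\le C\eta_n|s|,\qquad |D^2U_n|\le C\eta_n .
\]
For large $D$ and $R_1$, we conclude that $\frac25|x|^2\le W\le\frac35|x|^2$ and $x\cdot\nabla W\ge\frac9{10}|x|^2\ge W$.
\end{proof}

\subsection{Choice of the initial data}
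\noindent\textbf{The schedule.} Stage $n$ consists of a \emph{climbing phase} $[a_n,a_n']$ and a \emph{transfer phase} $[a_n',a_{n+1}]$, starting from $a_1:=0$. Define the integer $J_n$ by $\lambda^{J_n}=\ell_n/\ell_{n-1}$, so that $1\le J_n\le C\log(1/\eta_n)$. We set
\[
a_n':=a_n+J_nt_0,\qquad \omega_n:=\tfrac12K_n\sqrt{m_nM_{n+1}}\asymp\eta_n^{29}M_n .
\]
Let $a_{n+1}$ be the largest element of $a_n+\frac\pi2+2\pi\bbz$ such that $\omega_n(a_{n+1}-a_n')\le\frac\pi2-\eta_n$. Then
\begin{equation}\label{F-3}
\ell_n\le T_n:=a_{n+1}-a_n'\le C\eta_n^{-29}/M_n .
\end{equation}

For $k\ge1$, we define a reference height $\bar s_k$ on $[0,a_{k+1}]$. It starts at $\lambda^2\ell_0$ and is constant on transfer phases. The $n$th climbing phase is divided into $J_n$ intervals of length $t_0$. On each of them, $\bar s_k$ climbs from its current rung $\lambda^j$ to the next one along a translate of $\lambda^jS$. There is one exception: $\bar s_k$ stays constant on the last interval of the $k$th climbing phase. Therefore
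\begin{equation}\label{F-4}
\bar s_n=\lambda\ell_n,\qquad \bar s_k=\lambda^2\ell_n\quad(k>n)\qquad\text{on }[a_n',a_{n+1}].
\end{equation}
Since $\lambda^2\le3$ and $t_0\ge4\pi$, we also have
\begin{equation}\label{F-5}
\bar s_k(t')\le3e^{|t-t'|/2}\,\bar s_k(t).
\end{equation}

\medskip
\noindent\textbf{Finite systems.} Fix $N\ge2$. We consider \eqref{A-1} for the particles $0,\dots,N$, with the mass $m_N$ replaced by $M_N$. For $u\in[-\ell_1,\ell_1]^N$, we prescribe
\begin{equation}\label{F-6}
y_k(0)=R_1,\quad \dot y_k(0)=iR_1,\quad s_k(0)=\bar s_k(0),\quad \dot s_k(0)=u_k,\qquad 1\le k\le N .
\end{equation}
The state of particle $0$ is chosen so that the configuration is centered. Lemma \ref{L2.1} gives, for all $t$ and $u$,
\begin{equation}\label{F-7}
\sum_jm_j|z_j|^2\le CE,\qquad\text{and hence}\qquad |z_j|\le CR_j\quad(0\le j\le N).
\end{equation}

On $I_k:=[0,\min\{a_{k+1},a_N\}]$, we set
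\[
e_k:=s_k-\bar s_k,\qquad f_k:=\ddot e_k-e_k .
\]
Let $b_k:=w\bar s_k/40$ on climbing phases and $b_k:=C_2$ on transfer phases, where $C_2$ is the constant in \eqref{F-12} below. For large $R_1$, we have $b_k\le w\bar s_k/40$ everywhere. By \eqref{F-5},
\begin{equation}\label{F-8}
0<B_k(t):=\int_{I_k}e^{-|t-t'|}b_k(t')\dd t'\le\tfrac w3\,\bar s_k(t).
\end{equation}

\begin{lemma}[Shooting]\label{L6.3}
There is $u\in[-\ell_1,\ell_1]^N$ with the following property. If $1\le k\le N$, $t\in I_k$, and $|f_k|\le b_k$ a.e.\ on $[0,t]$, then
\[
|e_k(t)|+|\dot e_k(t)|\le2B_k(t).
\]
\end{lemma}
\begin{proof}
Let $\hat f_k:=\max\{-b_k,\min\{f_k,b_k\}\}$, and define
\[
\Psi_k(u):=-\int_{I_k}e^{-t}\hat f_k(t)\dd t .
\]
By continuous dependence on initial data and \eqref{F-8}, $\Psi$ is a continuous map of the cube into itself. By Brouwer's theorem, it has a fixed point $u$.

Suppose that $f_k=\hat f_k$ a.e.\ on $[0,t]$. The function $\psi:=\dot e_k+e_k$ solves $\dot\psi=\psi+f_k$ with $\psi(0)=\Psi_k(u)$. Hence, for $t'\le t$,
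\[
\psi(t')=-\int_{I_k\cap[t',\infty)}e^{t'-t''}\hat f_k(t'')\dd t'' .
\]
In particular $|\psi(t)|\le B_k(t)$. Since $e_k(t)=\int_0^te^{t'-t}\psi(t')\dd t'$, Fubini's theorem gives $|e_k(t)|\le B_k(t)/2$. Thus $|\dot e_k(t)|\le3B_k(t)/2$.
\end{proof}

\subsection{The energy cascade}
We fix $u$ as in Lemma \ref{L6.3}. For a complex-valued function $y$ of time, we write $\|y\|:=(|y|^2+|\dot y|^2)^{1/2}$. If $\ddot y+y=g$, then $\ddt\|y\|\le|g|$. We call $y$ a \emph{free motion} if $g=0$. Finally, we define
\[
\delta_n:=\max_{n\le k\le N}\bigl\|R_n^{-1}y_k-e^{i(t-a_n)}\bigr\|\Big|_{t=a_n}.
\]
By \eqref{F-6}, $\delta_1=0$.

\begin{proposition}\label{P6.1}
For $1\le n<N$, we have $|f_k|\le b_k$ a.e.\ on $[a_n,a_{n+1}]$ for all $k\ge n$, and
\[
\delta_{n+1}\le\delta_n+2\eta_n .
\]
\end{proposition}
\begin{proof}
We use induction on $n$. Thus we may assume that $\delta_n+\eta_n\le\delta$, and that $|f_k|\le b_k$ a.e.\ on $[0,a_n]$ for $k\ge n$. We abbreviate
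\[
\eta=\eta_n,\quad \ell=\ell_n,\quad K=K_n,\quad \omega=\omega_n,\quad T=T_n,\quad m=m_n,\quad m'=M_{n+1}.
\]
Let $[a_n,t^*]\subset[a_n,a_{n+1}]$ be the maximal interval on which, for all $k\ge n$,
\begin{gather}
|e_k|+|\dot e_k|\le3B_k,\label{F-9}\\
|y_k|\ge\tfrac14\eta R_n,\qquad \|y_k\|\le4R_{n+1}.\label{F-10}
\end{gather}
These inequalities are strict at $t=a_n$. We shall prove that $|f_k|\le b_k$ a.e.\ on $[a_n,t^*]$ and that \eqref{F-10} is strict there. Lemma \ref{L6.3} then makes \eqref{F-9} strict as well, so that $t^*=a_{n+1}$. All estimates below are on $[a_n,t^*]$.

\step{Step A} (A rough bound on the forces): Let $j<n\le k$. By \eqref{F-1} and \eqref{F-7}--\eqref{F-10},
\begin{equation}\label{F-11}
|e_k|+|\dot e_k|\le w\bar s_k,\qquad |v_k|\le CR_{n+1},\qquad |z_j|\le C\eta^2\ell,\qquad |y_k-y_j|\ge\tfrac18\eta R_n .
\end{equation}
Summing now over all particles, the Hessian bound and \eqref{F-7} give
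\[
\Bigl|\sum_jm_j\nabla W(x_k-x_j)-\nabla W(x_k)\Bigr|\le C\sum_jm_j|x_j|\le C .
\]
The alignment force on particle $k$ is at most
\[
C\sum_jm_j|v_j|+CR_{n+1}\bigl(M_n+(\eta R_n)^{-\beta}\bigr)\le C .
\]
Hence
\begin{equation}\label{F-12}
|\ddot x_k+\nabla W(x_k)|\le C_2,\qquad k\ge n .
\end{equation}
The constant $C_2$ comes from \eqref{F-7} and \eqref{F-11} alone, so its use in the definition of $b_k$ is not circular.

\step{Step B} (The climbing phase): By \eqref{F-2} and \eqref{F-12}, $|\ddot y_k+y_k|\le C\ell\le C\eta^2R_n$. The phase has length at most $C\log(1/\eta)$. Therefore
\begin{equation}\label{F-13}
\bigl\|R_n^{-1}y_k-e^{i(t-a_n)}\bigr\|\le\delta_n+\eta\le\delta,\qquad k\ge n .
\end{equation}
So \eqref{F-10} is strict, $|y_k|\ge2Ds_k$, and $\arg y_k=t-a_n+O(\delta)$ modulo $2\pi$. By \eqref{F-2} and \eqref{F-12},
\[
f_k=-\ddot{\bar s}_k-\partial_sG(\bar s_k+e_k,t-a_n)-e_k+O\bigl((\delta+\eta_1)\bar s_k+1\bigr).
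\]
Every climbing interval starts at a time in $a_n+2\pi\bbz$. On such an interval we apply Lemma \ref{L6.1}(iii), rescaled by (i). On the interval where $\bar s_n$ is constant, we apply (ii) instead. We obtain
\[
|f_k|\le\Bigl(\frac w{100}+C\delta+C\eta_1\Bigr)\bar s_k+C\le\frac w{40}\bar s_k=b_k .
\]

\step{Step C} (The forces in the transfer phase): For $k\ge n$, the height $s_k$ is within $w\bar s_k$ of the rung $\bar s_k$, and $2Ds_k\le|y_k|\le20R_{n+1}$. Hence $\partial_sW(x_k)=-e_k$, and \eqref{F-12} gives $|f_k|\le C_2=b_k$.

By \eqref{F-5}, $B_k(t)\le C+C\ell\bigl(e^{-(t-a_n')}+e^{-(a_{n+1}-t)}\bigr)$ in this phase. Together with \eqref{F-3} and \eqref{F-9}, this yields
\begin{equation}\label{F-14}
\int_{a_n'}^{t^*}\max_{k\ge n}|e_k|\dd t\le CT .
\end{equation}

Next, we compute the horizontal pair forces. There are three kinds of pairs.

\smallskip
\noindent$\diamond$ Let $j<n\le k$. By \eqref{F-11}, we have $|s_k-s_j-\bar s_k|\le5w\bar s_k$ and $2D|s_k-s_j|\le|y_k-y_j|\le20R_{n+1}$. In this region $U_0$ does not depend on $y$. By \eqref{F-4},
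\[
\nabla_yW(x_k-x_j)=
\begin{cases}
y_k-y_j,&k=n,\\
(1-Km)(y_k-y_j),&k>n.
\end{cases}
\]

\noindent$\diamond$ Let $j=n<k$. Since $\lambda^2-\lambda=1$, we have $s_k-s_n=\ell+e_k-e_n$, and $|e_k-e_n|\le5w\ell$. At such heights $G-s^2/2=-s(s-\ell)$, and so $|\nabla_yU_0|\le C|s-\ell|$. Hence
\[
\nabla_yW(x_k-x_n)=(1+K)(y_k-y_n)+O(|e_k|+|e_n|).
\]

\noindent$\diamond$ Let $j,k>n$. By \eqref{F-2}, $\nabla_yW(x_k-x_j)=y_k-y_j+O(|e_k|+|e_j|)$.

\smallskip
Pairs of the first two kinds are at distance at least $\ell/2$. Their total contribution to the alignment force on a particle $k\ge n$ is therefore $O(\ell^{-\beta}R_{n+1})$. Since the configuration is centered, $\sum_jm_j(y_k-y_j)=y_k$. In particular, $\sum_{j<n}m_j(y_k-y_j)=y_k+O(M_nR_{n+1})$. Altogether,
\begin{equation}\label{F-15}
\begin{aligned}
\ddot y_n+y_n&=K\sum_{k>n}m_k(y_k-y_n)+r_n,\\
\ddot y_k+y_k&=Km\,y_n+\kappa\sum_{j>n}m_j\phi(|x_k-x_j|)(\dot y_j-\dot y_k)+r_k,\qquad k>n,
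\end{aligned}
\end{equation}
where
\[
\max_{k\ge n}|r_k|\le C\Bigl(M_n\max_{k\ge n}|e_k|+\ell^{-\beta}R_{n+1}+KM_n^2R_{n+1}\Bigr).
\]
By \eqref{F-1}, \eqref{F-3} and \eqref{F-14},
\begin{equation}\label{F-16}
\int_{a_n'}^{t^*}\max_{k\ge n}|r_k|\dd t\le C\bigl(\eta^{-29}+\eta^{78\beta-45}R_n+1\bigr)\le C\eta^8R_n .
\end{equation}
The middle term is the effect of alignment. This is where the assumption $\beta>p\ge2$ is essential.

\step{Step D} (The receiving particles stay together): Put $\Delta_k:=y_k-y_{n+1}$ and $\Delta:=\max_{k>n}\|\Delta_k\|$. For $k>n+1$, \eqref{F-15} gives
\[
\ddot\Delta_k+\Delta_k=-\kappa m_{n+1}\phi(|x_k-x_{n+1}|)\dot\Delta_k+O(M_{n+2}\Delta)+r_k-r_{n+1}.
\]
The first term on the right cannot increase $\|\Delta_k\|$. Moreover, $M_{n+2}T\le C\eta^3$. Gr\"onwall's inequality, \eqref{F-13} and \eqref{F-16} therefore give
\begin{equation}\label{F-17}
\Delta\le e^{C\eta^3}(2\delta+C\eta^8)R_n\le3\delta R_n .
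\end{equation}

\step{Step E} (Resonant transfer): Let $R':=R_n\sqrt{m/m'}=R_{n+1}\sqrt{1-\eta^{16}}$, and set $\xi_1:=y_n/R_n$ and $\xi_2:=y_{n+1}/R'$. We have $|y_n|\le CR_n$ by \eqref{F-7}, and $Km'T\le C\eta^8$. So \eqref{F-15}--\eqref{F-17} give
\begin{gather*}
\ddot\xi_1+\xi_1=2\omega\xi_2+g_1,\qquad \ddot\xi_2+\xi_2=2\omega\xi_1+g_2,\\
\int_{a_n'}^{t^*}|g_1|\dd t\le C\eta^8,\qquad \int_{a_n'}^{t^*}|g_2|\dd t\le C\eta^{11}.
\end{gather*}
Let $P$ and $Q$ be the free motions that have the same data at time $a_n'$ as $\xi_1$ and $\xi_2$, respectively. By \eqref{F-13},
\begin{equation}\label{F-18}
\|P-e^{i(t-a_n)}\|\le\delta_n+\eta,\qquad \|R'Q-R_ne^{i(t-a_n)}\|\le\delta R_n .
\end{equation}
Put $\Theta:=\omega(t-a_n')\in[0,\frac\pi2-\eta]$. The pair
\[
\tilde\xi_1:=P\cos\Theta,\qquad \tilde\xi_2:=-\dot P\sin\Theta
\]
solves the same system with $g_1,g_2$ replaced by $O(\omega^2)$. Its data at $a_n'$ differ from those of $(\xi_1,\xi_2)$ by $O(\eta^8)$. Since $\omega T\le\pi/2$, Gr\"onwall's inequality gives
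\begin{equation}\label{F-19}
\|\xi_1-\tilde\xi_1\|+\|\xi_2-\tilde\xi_2\|\le C\eta^8 .
\end{equation}
As $\cos\Theta\ge\sin\eta$, it follows that $|y_n|\ge\frac12\eta R_n$. Also, $\|y_k\|\le2R_{n+1}$ for all $k\ge n$.

For the lower bound on $|y_k|$ with $k>n$, we insert \eqref{F-19} into the equation for $\xi_2-Q-\tilde\xi_2$, whose data at $a_n'$ are $O(\omega)$. This gives
\[
\|\xi_2-Q-\tilde\xi_2\|\le C\eta^8\Theta+C\eta^{11}.
\]
We multiply by $R'$ and use \eqref{F-17} and \eqref{F-18}:
\[
y_k=e^{i(t-a_n)}\bigl(R_n-iR'\sin\Theta\bigr)+O(\delta)\bigl(R_n+R'\sin\Theta\bigr),\qquad k>n .
\]
The main term has modulus at least $(R_n+R'\sin\Theta)/\sqrt2$. Hence $|y_k|\ge R_n/2$. Thus \eqref{F-10} is strict, and $t^*=a_{n+1}$.

\step{Step F} (End of the stage): At time $a_{n+1}$, we have $\sin\Theta=1-O(\eta^2)$. By \eqref{F-17} and \eqref{F-19},
\[
\|R_{n+1}^{-1}y_k+\dot P\|\le C\eta^2\le\eta,\qquad k>n .
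\]
Since $a_{n+1}-a_n\in\frac\pi2+2\pi\bbz$, we have $e^{i(t-a_{n+1})}=-\ddt e^{i(t-a_n)}$. Differentiation preserves the norm of a free motion, so \eqref{F-18} gives $\|\dot P+e^{i(t-a_{n+1})}\|\le\delta_n+\eta$. Therefore $\delta_{n+1}\le\delta_n+2\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{T3.4}}
Let $\mu^N_t$ be the weighted empirical measure of the solution constructed above, and let $\cF^N$ be its flocking functional. Proposition \ref{P6.1} gives $\delta_N\le\delta$. Hence $\|y_N\|\ge R_N$ at time $a_N$, and
\[
\cF^N(a_N)\ge2M_NR_N^2=2E .
\]
The functional $\cF^N$ is comparable to a nonincreasing function by Lemma \ref{L2.1}. Thus $\cF^N(t)\ge cE$ on $[0,a_N]$, with $c$ independent of $N$.

By \eqref{F-6}, all the measures $\mu^N_0$ are supported in a ball of radius $CR_1$. Particle $0$ satisfies $|z_0(0)|\le CM_1R_1\le C/R_1$. Hence, for large $R_1$,
\[
\int(|z|^2+|z|^p)\dd\mu_0^N\le CM_1R_1^p+CR_1^{-2}\le CR_1^{-\sigma}\le\varepsilon .
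\]
A subsequence of $\mu_0^N$ converges weakly to a centered, compactly supported measure $\mu_0$ with the same moment bound. Let $\mu_t$ be the corresponding solution. For fixed $t$, the supports of $\mu^N_t$ are uniformly bounded by \eqref{B-3}. So Theorem \ref{T3.1}(i) gives $\cF^N(t)\to\cF(t)$ along the subsequence. Since $a_N\to\infty$, we conclude that $\cF(t)\ge cE>0$ for all $t\ge0$. \qed

\section{Conclusion}\label{sec:7}

For the KCS equation with confinement, finite energy implies weak flocking when $\beta\le2$ or $d=1$. The rate is governed by the initial energy of the particles whose lifetime exceeds the current time, and on the line this description is two-sided for every datum. For $\beta>2$ and $d\ge3$, the attraction can carry energy to infinity faster than alignment removes it. Hence the exponent $\beta=2$ is critical for the class \eqref{A-3} in these dimensions.

Three questions are not settled here. First, we do not know whether large data always flock when $d=2$ and $\beta>2$. Second, the potential in Theorem \ref{T3.4} is neither convex nor radial, and the threshold may be different within those smaller classes. Third, the datum in that theorem is atomic. By Theorem \ref{T3.1}(i), smooth approximations of it rule out any decay rate that is uniform over smooth densities supported in a fixed ball. However, we have not produced a single bounded density that fails to flock.

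\end{document}
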